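\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof}\ }{\hfill$\square$\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Killed branching random walks:\\ The width and the maximal progeny in a window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching random walk with critical or subcritical drift is killed below zero. The tail of its total progeny, the subject of a problem of Aldous, is known to be of order $1/(n\log^2n)$ and $n^{-\gamma}$, respectively. We show that its largest generation has a tail asymptotic to a constant times $1/(n\log^4n)$ and $n^{-\gamma}(\log n)^{-\gamma/2}$, respectively. More generally, we find the tail of the largest progeny of $j$ consecutive generations, uniformly in $j$. Both results follow from a limit theorem: if the total progeny is large, the generation sizes follow a deterministic curve, a theta density in the critical case and a Gaussian density in the subcritical case.
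\end{abstract}

{\small\tableofcontents}

\section{Introduction and statement of results}

Let $V(u)$ denote the position and $|u|$ the generation of a particle $u$ in a branching random walk on $\mathbb R$. Under $\PP_x$ there is one ancestor, at $x\ge0$. A particle at $z$ has $\nu$ children at $z+X_1,\dots,z+X_\nu$. Different particles use independent copies of $(\nu,X_1,\dots,X_\nu)$, and any dependence inside this vector is allowed. Particles in $(-\infty,0)$ are removed together with their descendants. Write $Z_k$ for the number of remaining particles in generation $k$, and set
\[
Z:=\sum_{k\ge0}Z_k,\qquad M(j):=\max_{k\ge0}\sum_{l=k}^{k+j-1}Z_l,\qquad W:=M(1).
\]
Thus $Z$ is the total progeny and $W$ is the \emph{width}.

Put $\psi(t):=\log\EE\sum_i\e^{tX_i}$. With a suitable unit of length, the two regimes we consider are
\begin{align*}
&\text{the \emph{critical} case:}&&\psi(1)=\psi'(1)=0,\quad\text{where we put }\gamma:=1;\\
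&\text{the \emph{subcritical} case:}&&\psi(1)=\psi(\gamma)=0\quad\text{for some }\gamma>1.
\end{align*}
In both, $Z<\infty$ a.s. Set $\mu:=-\psi'(1)$ and $\sigma^2:=\psi''(1)$. Throughout, $\psi$ is assumed finite on an open interval containing $[0,\gamma]$, and
\begin{equation}\label{mom}
\EE\,\nu^{2\gamma+\delta_0}<\infty,\qquad \EE\Big(\sum_i(1+\e^{X_i})\Big)^{\gamma+\delta_0}<\infty\qquad\text{for some }\delta_0>0.
\end{equation}
We also assume that no set $a+h\mathbb Z$ contains all the $X_i$ a.s. Lattice laws are not treated here.

The model comes from search problems in randomly labelled trees, where one abandons every branch whose partial sum becomes negative. Then $Z$ measures the running time of the search, and $W$ measures the memory it needs when carried out generation by generation. Our \emph{aim} is to find the tail of $W$, and that of $M(j)$ for all $j$.

Of the two extreme cases, $j=\infty$ is well understood. Aldous \cite{Al} conjectured that $\EE Z<\infty=\EE Z\log Z$ in the critical case, and that $Z$ has a power tail in the subcritical case. Pemantle \cite{Pe} analysed steps $\pm1$. Addario-Berry and Broutin \cite{AB} proved the critical conjecture, A\"{\i}d\'ekon \cite{Ai} found the order of the tail, and Maillard \cite{Ma13} treated branching Brownian motion. Finally, A\"{\i}d\'ekon, Hu and Zindy \cite[Theorem~1]{AHZ} proved, under the moment assumptions above, that for every $x\ge0$ there is $\mathfrak c_x\in(0,\infty)$ such that, as $n\uparrow\infty$,
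\begin{equation}\label{AHZ}
\PP_x(Z>n)\sim
\begin{cases}
\mathfrak c_x/(n\log^2n)&\text{in the critical case},\\
\mathfrak c_x\,n^{-\gamma}&\text{in the subcritical case}.
\end{cases}
\end{equation}

For $j=1$, or any finite $j$, not even the order of the tail seems to have been known. Such maxima have been studied for critical Galton-Watson processes, by Lindvall \cite{Li} and Borovkov and Vatutin \cite{BV} for $j=1$, and by Fleischmann, Vatutin and Wachtel \cite{FVW} for general $j$. There the generation sizes form a Markov chain and a martingale. Here they are neither.

To state the answer, define a probability density $f$ on $\mathbb R$ and a time scale $w(y)$. In the critical case,
\[
f(t):=\mathsf 1_{\{t>0\}}\,\pi^2\sum_{i\ge1}(-1)^{i+1}i^2\e^{-\pi^2i^2t/2},\qquad w(y):=y^2/\sigma^2.
\]
This $f$ is continuous and satisfies $\int\e^{-\lambda^2t/2}f(t)\,dt=\lambda/\sinh\lambda$; see \cite{BPY}. In the subcritical case,
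\[
f(t):=(2\pi)^{-1/2}\e^{-t^2/2},\qquad w(y):=\sigma\mu^{-3/2}\sqrt y.
\]
In both cases put
\[
w_n:=w(\log n),\qquad \Theta(t):=\sup_{s\in\mathbb R}\int_s^{s+t}f(r)\,dr.
\]
The following is our \emph{main result}.

\begin{theorem}[\textbf{Tail of the maximal progeny in a window}]\label{T1}
For every $x\ge0$, uniformly in $j\ge1$,
\[
\PP_x\big(M(j)>n\big)\sim\Theta(j/w_n)^{\gamma}\;\PP_x(Z>n)\qquad\text{as }n\uparrow\infty.
\]
\end{theorem}

Since $\Theta(t)\sim t\max f$ as $t\downarrow0$, the case $j=1$ reads as follows.

\begin{corollary}[\textbf{Tail of the width}]\label{C1}
Let $x\ge0$ and $n\uparrow\infty$.
\begin{enumerate}
\item[\textbf{(a)}] In the critical case, with $f_*:=\max f\approx2.96$,
\[
\PP_x(W>n)\sim\frac{f_*\,\sigma^2\,\mathfrak c_x}{n\log^4n}.
\]
In particular, for $\beta>0$, we have $\EE_xW\log^\beta W<\infty$ if and only if $\beta<3$.
\item[\textbf{(b)}] In the subcritical case,
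\[
\PP_x(W>n)\sim\mathfrak c_x\Big(\frac{\mu^3}{2\pi\sigma^2}\Big)^{\gamma/2}\frac1{n^\gamma(\log n)^{\gamma/2}}.
\]
In particular, $\EE_xW^\gamma<\infty$ if and only if $\gamma>2$, although always $\EE_xZ^\gamma=\infty$.
\end{enumerate}
\end{corollary}

The uniformity in $j$ also tells how much of the population is missed by the best long window.

\begin{corollary}[\textbf{Expected maximal progeny}]\label{C2}
In the critical case,
\[
\EE_xZ-\EE_xM(j)\sim\frac{\mathfrak c_x}{\sigma\sqrt j}\int_0^\infty\big(1-\Theta(t^2)\big)\,dt\qquad\text{as }j\uparrow\infty.
\]
\end{corollary}

Behind Theorem~\ref{T1} is a description of the whole sequence $Z_\bullet=(Z_k)_{k\in\mathbb Z}$, where $Z_k:=0$ for $k<0$. For a sequence $F$ on $\mathbb Z$ and $w\ge0$, let
\[
\|F\|_w:=\sum_k|F_k|+w\sup_k|F_k|.
\]
For $w>0$ and $s\in\mathbb R$, let $f_{w,s}(k):=w^{-1}f\big((k-s)/w\big)$. Put
\[
\Delta_n:=\inf_{s\in\mathbb R}\big\|Z_\bullet-Zf_{w_n,s}\big\|_{w_n}.
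\]

\begin{theorem}[\textbf{Profile of a large population}]\label{T2}
For all $x\ge0$ and $\varepsilon>0$,
\[
\PP_x(\Delta_n>\varepsilon n)=o\big(\PP_x(Z>n)\big)\qquad\text{as }n\uparrow\infty.
\]
In particular, $\Delta_n/Z\to0$ in probability under $\PP_x(\,\cdot\,|\,Z>n)$.
\end{theorem}

The conditional statement alone would not give Theorem~\ref{T1}. One must also exclude that a population much smaller than $n$, which is far more likely, is concentrated in unusually few generations.

As in \cite{Ai,AHZ}, we cut the tree where it first exceeds a level close to $\log n$, and we use (\ref{AHZ}) as an input. Theta functions and the time scale $y^2$ are familiar from branching Brownian motion in a strip; see Berestycki, Berestycki and Schweinsberg \cite{BBS} and Maillard \cite{Ma16}. As in \cite{FVW}, the von Bahr-Esseen inequality replaces variance computations. The main additional step is Proposition~\ref{smooth}, which shows that $Z_\bullet$ is smooth in time, simultaneously over all generations.

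Subsections~\ref{SS.basic} and \ref{SS.mean} contain basic moment bounds and estimates for the mean profile. In \ref{SS.smooth} we pass to the random profile. Subsection~\ref{SS.high} treats an ancestor at a high position, and \ref{SS.pion} shows that a high level is reached in a single burst. The theorems are proved in Section~\ref{S.proofs}.

\section{Auxiliary tools}

\subsection{Basic properties of the killed process}\label{SS.basic}

The letters $c,C$ stand for positive finite constants which depend only on the reproduction law, unless an index indicates otherwise. The level $b$ is always taken sufficiently large. Fix $p$ with $\gamma<p<\gamma+\min(\delta_0,1)$. Put $q:=p$ in the critical case, and fix $q\in(1,\min(\gamma,2))$ in the subcritical case. In both cases $1<q<2$.

For $0\le z\le b$ we use the following notation:
\[
\begin{array}{c|cccc}
&m(b)&s(b)&\omega_b(z)&\rho_b(z)\\\hline
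\text{critical}&\e^b/b&0&(1+b-z)/b&\e^{-(b-z)}(1+z)/b\\
\text{subcritical}&\e^b&b/\mu&1&\e^{-\gamma(b-z)}
\end{array}
\]
Let $\cT^b$ be the set of particles whose ancestral path, including the particle itself, stays in $[0,b]$. Its generation sizes are $Z^b_k$, and its total size is $Z^b$. Let $\cH_b$ be the set of children of members of $\cT^b$ that lie above $b$. We call them \emph{pioneers}. The branching property at stopping lines such as $\cH_b$ (see \cite{Ja}) is used freely.

Let $S$ be the random walk whose step $X$ has law $\EE F(X)=\EE\sum_i\e^{X_i}F(X_i)$. It is non-lattice, has mean $-\mu$, variance $\sigma^2$, and some two-sided exponential moment. If $u_0,\dots,u_k=u$ is the ancestral line of $u$, the many-to-one formula states that
\begin{equation}\label{mto}
\EE_z\sum_{|u|=k}F\big(V(u_0),\dots,V(u_k)\big)=\e^z\,\EE_z\big[\e^{-S_k}F(S_0,\dots,S_k)\big].
\end{equation}
The weights $\e^{\gamma X_i}$ define in the same way a walk $\tilde S$, for which (\ref{mto}) holds with $\e^{\gamma(z-\tilde S_k)}$ in place of $\e^{z-S_k}$. It equals $S$ in the critical case and has positive drift otherwise.

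Write $\tau_a^-$ and $\tau_a^+$ for the first times at which $S<a$ and $S>a$. A tilde refers to $\tilde S$. Put $\tau^b:=\tau_0^-\wedge\tau_b^+$. We recall some classical facts \cite{Fe,Gu,Ko}. For $z\ge a$, respectively for $0\le z\le b$,
\begin{equation}\label{rw1}
\PP_z\big(a-S_{\tau_a^-}>t\big)\le C\e^{-ct},\qquad \EE_z\tau^b\le Cb^2.
\end{equation}
In the critical case, moreover,
\begin{equation}\label{rw2}
\PP_z(\tau_b^+<\tau_0^-)\le C\,\frac{1+z}b,\qquad \PP_z(\tau_0^->k)\le C\,\frac{1+z}{\sqrt{k+1}},
\end{equation}
and (\ref{rw1}) and (\ref{rw2}) hold also for the walk $S^*$ with step $-X$.

Let $G_b(z,t)$ be the expected number of visits of $S$ to $[t,t+1]$ before $\tau^b$, starting from $z$. For $z,t\in[0,b]$,
\begin{equation}\label{green}
G_b(z,t)\le
\begin{cases}
C(1+t)\,\omega_b(z)&\text{in the critical case},\\
C&\text{in the subcritical case}.
\end{cases}
\end{equation}
The second bound holds for any walk with non-zero drift, hence also for $\tilde S$. For the first one, let $U^-$ and $U^+$ be the renewal measures of the strict descending and weak ascending ladder heights. The Green measure of $S$ killed at $\tau_0^-$ is
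\begin{equation}\label{ladder}
I\mapsto\int_{[0,z]}U^-(dh)\,U^+(I-z+h).
\end{equation}
It gives $[t,t+1]$ mass at most $C(1+\min(z,t))$. If $t+1\ge b/2$, apply this to $b-S$. Otherwise the walk must first get below $b/2$ without exceeding $b$, which has probability at most $C\omega_b(z)$ by (\ref{rw2}).

\begin{lemma}[\textbf{First moments}]\label{first}
Let $0\le z\le b$ and $i\ge0$.
\begin{enumerate}
\item[\textbf{(a)}] $\EE_zZ^b\le C\e^z\omega_b(z)$. The function $z\mapsto\e^{-z}\EE_zZ$ is bounded and has a limit $\kappa$ as $z\uparrow\infty$.
\item[\textbf{(b)}] $\EE_z\#\{u\in\cT^b:\ i\le b-V(u)<i+1\}\le C\rho_b(z)(1+i)\e^{\gamma i}$.
\item[\textbf{(c)}] $\PP_z(\cH_b\ne\emptyset)\le\EE_z\sum_{u\in\cH_b}\e^{\gamma(V(u)-b)}\le C\rho_b(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from (\ref{mto}) and (\ref{green}). By (\ref{ladder}), which is valid in both cases, $\e^{-z}\EE_zZ$ is a constant multiple of $\int_{[0,z]}\e^{-(z-h)}U^-(dh)$. The key renewal theorem gives the second claim. For (b), use the many-to-one formula for $\tilde S$, and apply (\ref{green}) to $b-\tilde S$. The expectation in (c) equals $\e^{-\gamma(b-z)}\PP_z(\tilde\tau_b^+<\tilde\tau_0^-)$, and in the critical case (\ref{rw2}) applies.
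\end{proof}

The next lemma raises the order of a moment bound. The argument is of the type used by Kahane and Peyri\`ere \cite{KP}.

\begin{lemma}[\textbf{A moment recursion}]\label{rec}
Let $1<r\le p$, $r':=\max(1,r-1)$, $w\ge0$, and $Y:=\|Z^b_\bullet\|_w$. Suppose that, whenever $z,z+t\in[0,b]$,
\[
(\EE_zY^{r'})^{1/r'}\le F(z)\qquad\text{and}\qquad F(z+t)\le C_0(1+\e^t)F(z).
\]
Then $\EE_zY^r\le C_{r,C_0}\,\EE_z\sum_{u\in\cT^b}F(V(u))^r$.
\end{lemma}

\begin{proof}
For finitely many independent $Y_i\ge0$,
\begin{equation}\label{elem}
\EE\Big(\sum_iY_i\Big)^r\le\sum_i\EE Y_i^r+C_r\Big(\sum_i(\EE Y_i^{r'})^{1/r'}\Big)^r.
\end{equation}
To see this, write the power on the left as $\sum_iY_i(Y_i+R_i)^{r-1}$, where $R_i:=\sum_{l\ne i}Y_l$ is independent of $Y_i$. Then bound $(y+t)^{r-1}-y^{r-1}$ by $t^{r-1}$ if $r\le2$, and by $C_r(y^{r-2}t+t^{r-1})$ if $r>2$.

Let $Y^{[l]}\le Y$ be the norm of $Z^b_\bullet$ restricted to the generations before $l$. The norm is shift invariant. Hence $Y^{[l+1]}$ is at most $1+w$ plus the sum of the variables $Y^{[l]}$ belonging to the children in $[0,b]$. Also $1+w\le F(z)$, because $Y\ge1+w$. Condition on the first generation and apply (\ref{elem}) and (\ref{mom}):
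\[
\EE_z(Y^{[l+1]})^r\le\EE_z\sum_{u\in\cT^b,\,|u|=1}\EE_{V(u)}(Y^{[l]})^r+C_{r,C_0}F(z)^r.
\]
Iterate this, use $Y^{[0]}=0$, and let $l\uparrow\infty$.
\end{proof}

Taking $w=0$, $r=q$ and $F(z)=C\e^z$, and using (\ref{mto}) and (\ref{rw1}), we get the crude bound
\begin{equation}\label{crude}
\EE_z(Z^b)^q\le Cb^2\e^{qb},\qquad0\le z\le b.
\end{equation}

\subsection{The mean profile}\label{SS.mean}

Put
\[
g_k(z):=\EE_z[\e^{-S_k};\,k<\tau_0^-],\qquad g^b_k(z):=\EE_z[\e^{-S_k};\,k<\tau^b],
\]
and let both vanish for $k<0$ or $z<0$. They are at most $1$. By (\ref{mto}), $\EE_zZ_k=\e^zg_k(z)$ and $\EE_zZ^b_k=\e^zg^b_k(z)$. We measure regularity in time by the shift-invariant seminorm
\[
\osc_d(F):=\sup_{|k-k'|\le d}|F_k-F_{k'}|.
\]
Averaging over a window shows that
\begin{equation}\label{interp}
w\sup_k|F_k|\le w\osc_{\delta w}(F)+\delta^{-1}\sum_k|F_k|,\qquad\delta,w>0.
\end{equation}
The symbol $\epsilon(\delta,b)$ denotes any non-negative quantity such that $\lim_{\delta\downarrow0}\limsup_{b\uparrow\infty}\epsilon(\delta,b)=0$.

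Let $\mathcal G$ be the class of integrable $G\ge0$ on $\mathbb R$ for which $\e^zG(z)$ is non-decreasing. Let $\varphi_l$ be the normal density with mean $-\mu l$ and variance $\sigma^2l$.

\begin{lemma}[\textbf{A uniform local limit estimate}]\label{llt}
Uniformly in $z\in\mathbb R$ and $G\in\mathcal G$,
\[
\EE_zG(S_l)=\int\varphi_l(t-z)G(t)\,dt+o(l^{-1/2})\int G\qquad\text{as }l\uparrow\infty.
\]
Moreover, $\EE_zG(S_l)\le C(l+1)^{-1/2}\int G$ for all $l\ge0$.
\end{lemma}

\begin{proof}
Stone's theorem \cite{St} states that for fixed $h>0$, uniformly in $t$,
\[
\PP_0\big(S_l\in(t,t+h]\big)=h\varphi_l(t)+o(l^{-1/2}).
\]
Divide $\mathbb R$ into intervals of length $h$. On each of them, $G$ is at most $\e^{2h}$ times its average over the next interval, and at least $\e^{-2h}$ times its average over the previous one. Sum over the intervals, use $\varphi_l\le Cl^{-1/2}$ and $|\varphi_l'|\le C/l$, and let first $l\uparrow\infty$ and then $h\downarrow0$. This proves the first claim. The second follows from it and from $\sup G\le\e\int G$.
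\end{proof}

\begin{lemma}[\textbf{Regularity with one barrier}]\label{one}
We have $w(z)\osc_{\delta w(z)}\big(g_\bullet(z)\big)=\epsilon(\delta,z)$.
\end{lemma}

\begin{proof}
The function $\e^zg_k(z)=\EE_0[\e^{-S_k};\min_{l\le k}S_l\ge-z]$ is non-decreasing in $z$. Time reversal gives
\begin{equation}\label{dual}
\int_a^\infty g_k(z)\,dz=\int_0^\infty\e^{-t}\,\PP_t\Big(\min_{l\le k}S_l^*\ge0,\ S_k^*>a\Big)dt,\qquad a\ge0.
\end{equation}
Thus $\int g_k\le1$, and both $g_k$ and $g_k\mathsf 1_{(a,\infty)}$ belong to $\mathcal G$. For $k\ge l\ge0$ and $d\ge0$, the Markov property yields
\[
0\le\EE_zg_{k-l}(S_{l+d})-g_{k+d}(z)\le\PP_z(\tau_0^-\le l+d)\,\sup g_{k-l}.
\]
Together with Lemma~\ref{llt} this gives, as $l\uparrow\infty$,
\begin{align}
|g_{k+d}(z)-g_k(z)|&\le\Big(\sup|\varphi_{l+d}-\varphi_l|+o(l^{-1/2})\Big)\int g_{k-l}\nonumber\\
&\qquad+\PP_z(\tau_0^-\le l+d)\,\sup g_{k-l}.\label{diff}
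\end{align}
From now on $0\le d\le\delta w(z)$ and $\delta\le1$.

\emph{Subcritical case.} Take $l=\lfloor z/(2\mu)\rfloor$. With probability at least $1-C\e^{-cz}$, the walk stays above $z/8$ up to time $3l/2$. Hence $g_k(z)\le C\e^{-cz}$ for $k\le3l/2$, and the last term of (\ref{diff}) obeys the same bound. Since $\sup|\varphi_{l+d}-\varphi_l|\le Cd/l$, we get $w(z)|g_{k+d}(z)-g_k(z)|\le C\delta+o(1)$ for all $k$.

\emph{Critical case.} By (\ref{dual}), (\ref{rw2}) and Lemma~\ref{llt},
\begin{equation}\label{gb}
\int g_k\le C(k+1)^{-1/2},\qquad\sup g_k\le C(k+1)^{-1}.
\end{equation}
We also have
\[
\int_{z/2}^\infty g_k\le Ck/z^3+C\e^{-cz}.
\]
Indeed, in (\ref{dual}) the values $t>z/4$ contribute at most $\e^{-z/4}$. For $t\le z/4$, the walk $S^*$ has to exceed $z/4$ before it becomes negative, which has probability at most $C(1+t)/z$. It must then either overshoot $3z/8$, or rise by $z/8$ within $k$ further steps. These events are controlled by (\ref{rw1}) and by Kolmogorov's inequality.

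Fix $\eta\in(0,1)$. For $0\le k\le\eta z^2$, use $g_k(z)\le\EE_zg_{\lceil k/2\rceil}(S_{\lfloor k/2\rfloor})$ and split according to whether $S_{\lfloor k/2\rfloor}\le z/2$. By fourth moments, this event has probability at most $Ck^2/z^4$. With (\ref{gb}) and Lemma~\ref{llt} we obtain
\begin{equation}\label{early}
z^2g_k(z)\le Ck/z^2+C\sqrt k/z+o(1)\le C\sqrt\eta+o(1).
\end{equation}
For $k\ge\eta z^2/2$, apply (\ref{diff}) with $l=\lfloor\lambda z^2\rfloor$, where $0<\lambda<\eta/4$. Now $\sup|\varphi_{l+d}-\varphi_l|\le Cd\,l^{-3/2}$ and $\PP_z(\tau_0^-\le l+d)\le C(\lambda+\delta)$. By (\ref{gb}),
\begin{equation}\label{late}
z^2|g_{k+d}(z)-g_k(z)|\le C_\eta\big(\delta\lambda^{-3/2}+\lambda+\delta\big)+o(1).
\end{equation}
For small $\delta$, every pair $k,k+d$ is covered by (\ref{early}) or (\ref{late}). Let $z\uparrow\infty$, and then let $\delta$, $\lambda$ and $\eta$ tend to $0$ in this order.
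\end{proof}

\begin{lemma}[\textbf{Regularity with two barriers}]\label{two}
Uniformly in $z\in[a/2,a]$,
\[
w(a)\osc_{\delta w(a)}\big(g^a_\bullet(z)\big)\le\epsilon(\delta,a)\,\omega_a(z).
\]
\end{lemma}

\begin{proof}
For $z\ge a/4$ we have $w(a)\le16\,w(z)$. So Lemma~\ref{one} gives
\[
\epsilon_1:=\sup_{z\ge a/4}w(a)\osc_{\delta w(a)}\big(g_\bullet(z)\big)=\epsilon(\delta,a).
\]
By the strong Markov property,
\[
g^a_k(z)=g_k(z)-\EE_z\big[g_{k-\tau_a^+}(S_{\tau_a^+});\,\tau_a^+<\tau_0^-\big].
\]
Hence the quantity to be estimated is at most $2\epsilon_1$ for all $z\in[a/4,a]$. This settles the subcritical case.

In the critical case let $z\ge a/2$, and stop the walk at $T=\tau^-_{a/2}$. The event $\{k<T\}$ contributes at most $\e^{-a/2}$ to $g_k^a(z)$, and $\{S_T<a/4\}$ contributes at most $C\e^{-ca}$. So the quantity is at most $2\epsilon_1\PP_z(T<\tau_a^+)+Ca^2\e^{-ca}$. By (\ref{rw2}), $\PP_z(T<\tau_a^+)\le C\omega_a(z)$.
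\end{proof}

We call $\phi$ a \emph{test function} if $\phi=\phi_0-\int\phi_0f$ for some continuous $\phi_0$ with compact support.

\begin{lemma}[\textbf{Shape of the mean profile}]\label{shape}
For fixed $r\ge0$ and any test function $\phi$,
\[
\EE_{b-r}\sum_k\phi\Big(\frac{k-s(b)}{w(b)}\Big)Z^b_k=o\big(m(b)\big)\qquad\text{as }b\uparrow\infty.
\]
\end{lemma}

\begin{proof}
Write $w=w(b)$, $t_k=(k-s(b))/w$ and $\omega=\omega_b(b)$, so that $m(b)=\e^b\omega$. By (\ref{mto}) we must prove
\[
J:=\EE_{b-r}\sum_{k<\tau^b}\e^{-S_k}\phi(t_k)=o(\omega).
\]
Let $\ell=b^{1/4}$ and $T=\tau_\ell^-$. By (\ref{rw1}) and Lemma~\ref{first}(a), the times $k<T$ and the event $\{S_T<\ell/2\}$ contribute $O(b^2\e^{-c\ell})$ to $J$.

Uniformly in $z\in[\ell/2,\ell]$ we have $\sum_kg_k(z)\to\kappa$. The part of this sum that comes from times after $\tau_b^+\wedge w^{3/4}$ is at most $C\,\PP_z(\tau_b^+\wedge w^{3/4}<\tau_0^-)$. This tends to $0$, by (\ref{rw2}) in the critical case and by the law of large numbers otherwise. Since $\phi$ is uniformly continuous and $\PP_{b-r}(T<\tau_b^+)=O(\omega)$,
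\[
J=\kappa\,\EE_{b-r}[\phi(t_T);\,T<\tau_b^+]+o(\omega).
\]
It remains to show that, given $T<\tau_b^+$, the variable $t_T$ has a limit law with density $f$. Note that the law of the walk $D_k:=b-S_k$, which starts at $r$, does not depend on $b$, and that $\tau_b^+$ is the first time at which $D$ is negative.

\emph{Subcritical case.} We have $\ell=o(w)$. By the central limit theorem for first passage times \cite{Gu}, $t_T$ is asymptotically standard normal. This remains true given any fixed number $l$ of initial steps. The event $\{T<\tau_b^+\}$ differs from $\{\tau_b^+>l\}$ by probability at most $\PP(l<\tau_b^+<\infty)+\PP(T\le l)$. Let $b\uparrow\infty$ and then $l\uparrow\infty$.

\emph{Critical case.} Fix $\lambda>0$. For large $b$, the equation $\EE\e^{-\theta X}=\e^{\lambda^2/(2w)}$ has two roots $\theta_\pm\sim\pm\lambda/b$. Consider the martingale
\[
L_k:=\e^{-\lambda^2k/(2w)}\;\frac{\e^{\theta_+D_k}-\e^{\theta_-D_k}}{\theta_+-\theta_-}.
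\]
It satisfies $|L_k|\le|D_k|\e^{2\lambda|D_k|/b}$ and $L_0\to r$. Stop it at $T\wedge\tau_b^+$. This is allowed, since the time has finite mean and $D$ is bounded before it.

By (\ref{rw1}) and dominated convergence, the contribution of $\{\tau_b^+<T\}$ tends to $\EE D_{\tau_b^+}<0$. The event $\{S_T<\ell/2\}$ contributes $o(1)$. On the rest of $\{T<\tau_b^+\}$,
\[
L_T=(1+o(1))\,b\;\e^{-\lambda^2t_T/2}\,\frac{\sinh\lambda}\lambda.
\]
Therefore
\[
b\,\EE_{b-r}\big[\e^{-\lambda^2t_T/2};\,T<\tau_b^+\big]\to\big(r-\EE D_{\tau_b^+}\big)\frac\lambda{\sinh\lambda}.
\]
The martingale $D_k$ gives the same relation for $\lambda=0$. The ratio of the two limits is the Laplace transform of $f$.
\end{proof}

\subsection{Smoothness of the random profile}\label{SS.smooth}

\begin{proposition}[\textbf{Smoothing}]\label{smooth}
Uniformly in $z\in[b/2,b]$,
\[
w(b)\,\EE_z\osc_{\delta w(b)}(Z^b_\bullet)\le\epsilon(\delta,b)\,\e^z\omega_b(z).
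\]
\end{proposition}

\begin{proof}
Put $a=b/4$. We classify particles by the last downcrossing of $a$ on their ancestral path. Let $\cU$ consist of those $u\in\cT^b$ with $V(u)\le a$ whose parent lies above $a$. For $u\in\cU$, let $Z_l^{a,u}$ count the descendants of $u$, $l$ generations later, whose path from $u$ stays in $[0,a]$. Let $A_k$ count the members of $\cT^b$ in generation $k$ that lie above $a$. Then
\[
Z^b_k=A_k+\sum_{u\in\cU}Z^{a,u}_{k-|u|}=A_k+R_k+\sum_{u\in\cU}\e^{V(u)}g^a_{k-|u|}(V(u)),
\]
where the last equality defines $R_k$.

By (\ref{mto}) and (\ref{rw1}), $\EE_z\sum_kA_k\le Cb^2\e^{z-a}$. Since $\EE\nu<\infty$, also
\begin{equation}\label{U}
\EE_z\#\cU\le Cb^2\e^{z-a}.
\end{equation}
Hence the terms with $V(u)<a/2$ in the last sum have expected supremum at most $Cb^2\e^{z-a/2}$.

To estimate $R_k$, let $\cU_i$ be the set of members of $\cU$ with exactly $i$ strict ancestors in $\cU$. These sets form an increasing sequence of stopping lines. Given the history up to $\cU_i$, the sequences $Z^{a,u}_\bullet$, $u\in\cU_i$, are independent with means $\e^{V(u)}g^a_\bullet(V(u))$. They are determined by the history up to $\cU_{i+1}$.

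The von Bahr-Esseen inequality \cite{BE} states that $\EE|\sum_i\xi_i|^q\le2\sum_i\EE|\xi_i|^q$ for martingale differences $\xi_i$. Apply it across the lines and within each line. By (\ref{crude}) and (\ref{U}),
\[
\EE_z\sup_k|R_k|^q\le\sum_k\EE_z|R_k|^q\le C\,\EE_z\sum_{u\in\cU}\Big(\sum_lZ_l^{a,u}\Big)^q\le Cb^4\e^{z-a+qa}.
\]
Thus $\EE_z\sup_k|R_k|\le Cb^4\e^{z-(z-a)(1-1/q)}$. As $z-a\ge b/4$, all terms considered so far have expected supremum at most $C\e^{z-cb}$, and are negligible.

By Lemma~\ref{two} and $w(b)\le16\,w(a)$, the remaining terms contribute to $w(b)\osc_{\delta w(b)}$ at most
\[
\epsilon(\delta,b)\,\Lambda,\qquad\Lambda:=\sum_{u\in\cU}\e^{V(u)}\omega_a(V(u)).
\]
If $S_{k+1}\le a<S_k$, then $\omega_a(S_{k+1})\le(1+|S_{k+1}-S_k|)\,\omega_a(a)$. So (\ref{mto}) and (\ref{green}) give
\[
\EE_z\Lambda\le\e^z\omega_a(a)\sum_{0\le i\le b-a}G_b(z,a+i)\,\EE\big[1+|X|;\,X\le-i\big]\le C\e^z\omega_b(z).
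\]
This proves the proposition.
\end{proof}

It follows that $w(b)$ times the width of $\cT^b$ obeys the same moment bounds as its total size. Put
\[
Y^b:=\|Z^b_\bullet\|_{w(b)},\qquad\chi(t):=\e^{-t}(1+t)^3.
\]

\begin{proposition}[\textbf{Moments below a barrier}]\label{moments}
For $0\le z\le b$,
\begin{equation}\label{pm}
\EE_z(Y^b)^p\le C\,m(b)^p\rho_b(z).
\end{equation}
In the subcritical case, moreover, for $1\le r<\gamma$,
\begin{equation}\label{rm}
\EE_z(Y^b)^r\le C_r\,m(b)^r\chi(b-z)^r.
\end{equation}
\end{proposition}

\begin{proof}
We first check (\ref{rm}) for $r=1$, in both cases. If $z\ge b/2$, use (\ref{interp}) with a small fixed $\delta$, Proposition~\ref{smooth} and Lemma~\ref{first}(a). They give $\EE_zY^b\le C\e^z\omega_b(z)$. If $z<b/2$, use $Y^b\le(1+w(b))Z^b\le C(1+b-z)^2Z^b$ and Lemma~\ref{first}(a).

For $z,z+t\in[0,b]$ we have, with $t^-=\max(-t,0)$,
\begin{equation}\label{chi}
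\chi(b-z-t)\le\e^t(1+t^-)^3\chi(b-z)\le C(1+\e^t)\chi(b-z).
\end{equation}
Let $1<r\le p$, and suppose that (\ref{rm}) is known for $r'=\max(1,r-1)$. Lemma~\ref{rec} then yields
\begin{equation}\label{step}
\EE_z(Y^b)^r\le C_r\,m(b)^r\,\EE_z\sum_{u\in\cT^b}\chi(b-V(u))^r.
\end{equation}
If $1<r<\gamma$, then $\psi(r)<0$. The first inequality in (\ref{chi}) and the many-to-one formula with weights $\e^{rX_i-\psi(r)}$ give
\begin{equation}\label{geo}
\EE_z\sum_{u\in\cT^b,\,|u|=k}\chi(b-V(u))^r\le C_r(1+k)^{3r}\e^{k\psi(r)}\chi(b-z)^r.
\end{equation}
This is summable in $k$, so (\ref{rm}) follows in finitely many steps.

For $r=p$ we have $r'=1$ in the critical case and $r'<\gamma$ otherwise. So (\ref{step}) applies. By Lemma~\ref{first}(b), the expectation on its right-hand side is at most $C\rho_b(z)\sum_i(1+i)^{3p+1}\e^{-(p-\gamma)i}$. This proves (\ref{pm}).
\end{proof}

\subsection{An ancestor at a high position}\label{SS.high}

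The density $f$ is uniformly continuous and $f(t)\le C\e^{-|t|}$. Consequently, as $w\uparrow\infty$, uniformly in $s$,
\begin{equation}\label{f1}
\sum_kf_{w,s}(k)\to1,\qquad\|f_{w,s}\|_w\le C,
\end{equation}
and
\begin{equation}\label{f2}
\|f_{w',s'}-f_{w,s}\|_w\to0\qquad\text{if }w'/w\to1\text{ and }(s'-s)/w\to0.
\end{equation}

\begin{proposition}[\textbf{Profile from a high start}]\label{high}
Under $\PP_y$, as $y\uparrow\infty$, the variables $Z/m(y)$ are tight, and
\[
\frac1{m(y)}\big\|Z_\bullet-Zf_{w(y),s(y)}\big\|_{w(y)}\to0\qquad\text{in probability}.
\]
\end{proposition}

\begin{proof}
Write $m,w,s$ for $m(y),w(y),s(y)$. Put $t_k=(k-s)/w$ and $F=Z_\bullet-Zf_{w,s}$. We use $o_{\PP}(m)$ for variables which, divided by $m$, tend to $0$ in probability.

Let $b=y+B$ with a large constant $B$. By Lemma~\ref{first}(c), $Z_\bullet=Z^b_\bullet$ outside an event of probability at most $C\e^{-B}$. So Lemma~\ref{first}(a) gives tightness. Likewise, Proposition~\ref{smooth} and the uniform continuity of $f$ give
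\begin{equation}\label{equi}
\lim_{\delta\downarrow0}\limsup_{y\uparrow\infty}\PP_y\big(w\osc_{\delta w}(F)>\varepsilon m\big)=0,\qquad\varepsilon>0.
\end{equation}

Next we show that for every test function $\phi$,
\begin{equation}\label{weak}
\sum_k\phi(t_k)Z_k=o_{\PP}(m).
\end{equation}
It suffices to treat $Y:=\sum_k\phi(t_k)Z^b_k$ for fixed $B$. Realize the processes for all $y$ with the same displacements, and let $\mathcal F_N$ be generated by the first $N$ generations.

For fixed $N$ there are finitely many particles up to generation $N$, and their distances $b-V(u)$ do not depend on $y$. Also $\phi(t_{k+N})-\phi\big((k-s(b))/w(b)\big)\to0$ uniformly in $k$. So Lemmas~\ref{shape} and \ref{first}(a) give $\EE_y[Y|\mathcal F_N]=o(m)$ a.s. By the von Bahr-Esseen inequality,
\[
\EE_y\big|Y-\EE_y[Y|\mathcal F_N]\big|^q\le C_\phi\,\EE_y\sum_{u\in\cT^b,\,|u|=N}\EE_{V(u)}(Z^b)^q.
\]
In the critical case, (\ref{pm}) and (\ref{mto}) bound this by $C_{\phi,B}\,m^q\,\PP_0(\tau_B^+>N)$. In the subcritical case, (\ref{rm}) and (\ref{geo}) bound it by $C_{\phi,B}\,m^q(1+N)^{3q}\e^{N\psi(q)}$. Letting $N\uparrow\infty$ proves (\ref{weak}).

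By (\ref{weak}) and tightness, $\sum_k\phi_0(t_k)F_k=o_{\PP}(m)$ for every continuous $\phi_0$ with compact support. Take $\phi_0\ge0$ with support equal to an interval of length $\delta$. Then, uniformly over the $k$ with $t_k$ in this interval,
\[
w|F_k|\le w\osc_{\delta w}(F)+o_{\PP}(m).
\]
Cover $[-R,R]$ by finitely many such intervals and use (\ref{equi}). This gives $\sum_{|t_k|\le R}|F_k|=o_{\PP}(m)$ for every $R$.

By (\ref{f1}), also $\sum_kF_k=o_{\PP}(m)$. Since $|F_k|\le F_k+2Zf_{w,s}(k)$,
\[
\sum_{|t_k|>R}|F_k|\le2Z\int_{|t|>R}f(t)\,dt+o_{\PP}(m).
\]
Letting $R\uparrow\infty$, we get $\sum_k|F_k|=o_{\PP}(m)$. Finally, (\ref{interp}) and (\ref{equi}) give $w\sup_k|F_k|=o_{\PP}(m)$.
\end{proof}

\subsection{On the pioneers}\label{SS.pion}

Call $\cH_b$ \emph{$K$-regular} if $\sum_{u\in\cH_b}\e^{\gamma(V(u)-b)}\le K$ and the generations of any two pioneers differ by less than $K$. In that case there are at most $K$ pioneers, and they all lie in $(b,b+\log K]$.

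\begin{lemma}[\textbf{A single burst}]\label{burst}
There are numbers $\eta_K\to0$, as $K\uparrow\infty$, such that
\[
\PP_z(\cH_b\text{ is not $K$-regular})\le\eta_K\,\rho_b(z),\qquad0\le z\le b.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{first}(c), the first condition fails with probability at most $C\rho_b(z)/K$.

Suppose that two pioneers are at least $K$ generations apart, and let $v\in\cT^b$ be their last common ancestor. Then one child of $v$ has a pioneer descendant at least $K$ generations later, and another child is a pioneer or has a pioneer descendant. For a particle at $t$, the many-to-one formula bounds the probabilities of these two events by $\e^{-\gamma(b-t)}\PP_0(\tilde\tau^+_{b-t}\ge K)$ and $\e^{-\gamma(b-t)}$.

The subtrees of different children are independent given their positions. Also $\min(1,a)\le a^{p/(2\gamma)}$ for $a\ge0$, because $p\le2\gamma$. Hence a particle $v$ at $b-r$ has the above property with probability at most $\e^{-pr}\Phi_K(r)$, where
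\[
\Phi_K(r):=\EE\Big(\sum_i\e^{\gamma X_i}a_K(r-X_i)\cdot\sum_i\e^{\gamma X_i}\Big)^{p/(2\gamma)},\qquad a_K(t):=\PP_0(\tilde\tau_t^+\ge K).
\]
The integrand is at most $(\sum_i\e^{X_i})^p$, and $\tilde\tau_t^+<\infty$ a.s. So the $\Phi_K$ are uniformly bounded, non-decreasing in $r$, and tend to $0$ pointwise. Summing over $v$ with Lemma~\ref{first}(b), we get the bound
\[
C\rho_b(z)\sum_{i\ge0}(1+i)\e^{-(p-\gamma)i}\,\Phi_K(i+1).
\]
The series tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of the main results}\label{S.proofs}

In this section $x$ is fixed, and constants may depend on it. Write $P_n:=\PP_x(Z>n)$, where $n$ need not be an integer.

\subsection{Proof of Theorem~\ref{T2}}

Fix $A,K\ge1$. Put $b=\log n+\log\log n-A$ in the critical case and $b=\log n-A$ in the subcritical case. By (\ref{AHZ}), for large $n$,
\begin{equation}\label{scales}
m(b)\sim n\e^{-A},\qquad w(b)\sim w_n,\qquad\rho_b(x)\le C\e^{\gamma A}P_n,
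\end{equation}
with $C$ independent of $A$.

Let $Z^{(u)}_\bullet$ be the generation sizes of the killed process started by a pioneer $u$, and $Z^{(u)}$ their sum. Then
\[
Z_\bullet=Z^b_\bullet+\sum_{u\in\cH_b}Z^{(u)}_{\bullet-|u|}.
\]
Put $s:=s(b)+\min_{u\in\cH_b}|u|$, and $s:=0$ if there is no pioneer. By (\ref{f1}),
\[
\Delta_n\le CY^b+\Sigma,\qquad\Sigma:=\sum_{u\in\cH_b}\big\|Z^{(u)}_\bullet-Z^{(u)}f_{w_n,s-|u|}\big\|_{w_n}.
\]
For the first term, (\ref{pm}) and (\ref{scales}) give
\[
\PP_x(CY^b>\varepsilon n/2)\le C\varepsilon^{-p}\e^{-(p-\gamma)A}P_n.
\]

For the second term, condition on the history up to $\cH_b$, and suppose that $\cH_b$ is non-empty and $K$-regular. For each of the at most $K$ pioneers,
\[
m(V(u))=O(n),\qquad w(V(u))\sim w_n,\qquad s-|u|=s(V(u))+O(1),
\]
uniformly over such histories. By Proposition~\ref{high} and (\ref{f2}), the conditional probability of $\{\Sigma>\varepsilon n/2\}$ therefore tends to $0$ uniformly. Lemmas~\ref{first}(c) and \ref{burst} now yield
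\[
\PP_x(\Sigma>\varepsilon n/2)\le\big(\eta_K+o(1)\big)\rho_b(x).
\]
Altogether,
\[
\limsup_{n\uparrow\infty}\frac{\PP_x(\Delta_n>\varepsilon n)}{P_n}\le C\varepsilon^{-p}\e^{-(p-\gamma)A}+C\eta_K\e^{\gamma A}.
\]
Let first $K\uparrow\infty$ and then $A\uparrow\infty$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T1}}

For a sequence $F$ put $|F|_j:=\sup_k\sum_{l=k}^{k+j-1}|F_l|$. This is a norm, $M(j)=|Z_\bullet|_j$, and
\begin{equation}\label{window}
|F|_j\le\min(1,j/w)\,\|F\|_w.
\end{equation}
The function $\Theta$ is continuous and positive on $(0,\infty)$, is asymptotic to $t\max f$ at $0$, and tends to $1$ at infinity. Hence $\Theta(t)\ge c\min(1,t)$, and $\Theta(t')/\Theta(t)\to1$ uniformly as $t'/t\to1$.

For $t\in\mathbb R$ and $k=\lfloor s+wt\rfloor$,
\[
\int_t^{t+j/w}f(r)\,dr=\int_0^1\sum_{l=k}^{k+j-1}f_{w,\,k-wt-a}(l)\,da,
\]
and here $|k-wt-a-s|\le2$. So (\ref{f2}) and (\ref{window}) show that, uniformly in $j$ and $s$,
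\begin{equation}\label{fw}
|f_{w,s}|_j\sim\Theta(j/w)\qquad\text{as }w\uparrow\infty.
\end{equation}

Now let $j=j_n\ge1$ be arbitrary. Put $\Theta_n:=\Theta(j/w_n)$ and $N:=n/\Theta_n$. Then $n\le N\le Cnw_n$. Thus $\log N\sim\log n$, and so $\Theta(j/w_N)\sim\Theta_n$.

On the event $\{\Delta_N\le\varepsilon N\}$, relations (\ref{window}) and (\ref{fw}) give
\[
\big|M(j)-(1+o(1))\,\Theta_nZ\big|\le C\varepsilon\,\Theta_nN=C\varepsilon n,
\]
with a uniform $o(1)$. By Theorem~\ref{T2}, the complementary event has probability $o(P_N)$. Therefore, for small $\varepsilon$,
\[
P_{(1+C\varepsilon)N}-o(P_N)\le\PP_x\big(M(j)>n\big)\le P_{(1-C\varepsilon)N}+o(P_N).
\]
By (\ref{AHZ}), letting $\varepsilon\downarrow0$ gives $\PP_x(M(j)>n)\sim P_N\sim\Theta_n^\gamma P_n$. As $j_n$ was arbitrary, the convergence is uniform in $j$. This proves Theorem~\ref{T1}, and with it Corollary~\ref{C1}.\hfill$\square$

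\subsection{Proof of Corollary~\ref{C2}}

We have
\[
\EE_xZ-\EE_xM(j)=\int_0^\infty\big(P_n-\PP_x(M(j)>n)\big)\,dn.
\]
Fix $\varepsilon>0$ and split the integral at $N=\e^{\varepsilon\sqrt j}$. Above $N$, use Theorem~\ref{T1} and (\ref{AHZ}), and substitute $t=\sigma\sqrt j/\log n$. This part equals
\[
\frac{\mathfrak c_x}{\sigma\sqrt j}\Big(\int_0^{\sigma/\varepsilon}\big(1-\Theta(t^2)\big)\,dt+o(1)\Big).
\]

The part below $N$ is $\EE_x[Z\wedge N-M(j)\wedge N]\ge0$. Put $b=2\varepsilon\sqrt j$. If there is no pioneer, then $Z-M(j)\le\sum_{k\ge j}Z^b_k$. By (\ref{mto}) and Lemma~\ref{first}, this part is therefore at most
\[
N\,\PP_x(\cH_b\ne\emptyset)+\EE_x\sum_{k\ge j}Z_k^b\le C\e^{-\varepsilon\sqrt j}+C\,\PP_x(\tau^b>j).
\]
The Markov property at time $\lfloor j/2\rfloor$, together with (\ref{rw2}) and (\ref{rw1}), gives
\[
\PP_x(\tau^b>j)\le Cj^{-1/2}\,b^2/j\le C\varepsilon^2j^{-1/2}.
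\]
Let $j\uparrow\infty$ and then $\varepsilon\downarrow0$.\hfill$\square$

{\small
\begin{thebibliography}{FVW06}

\bibitem[AB11]{AB} L.~Addario-Berry and N.~Broutin. Total progeny in killed branching random walk. \emph{Probab. Theory Related Fields}, 151:265--295, 2011.

\bibitem[A\"{\i}d10]{Ai} E.~A\"{\i}d\'ekon. Tail asymptotics for the total progeny of the critical killed branching random walk. \emph{Electron. Commun. Probab.}, 15:522--533, 2010.

\bibitem[AHZ13]{AHZ} E.~A\"{\i}d\'ekon, Y.~Hu, and O.~Zindy. The precise tail behavior of the total progeny of a killed branching random walk. \emph{Ann. Probab.}, 41:3786--3878, 2013.

\bibitem[Ald]{Al} D.~Aldous. Power laws and killed branching random walks. Open problem, \texttt{www.stat.berkeley.edu/\textasciitilde aldous/Research/OP/brw.html}.

\bibitem[BE65]{BE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.

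\bibitem[BBS13]{BBS} J.~Berestycki, N.~Berestycki, and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.}, 41:527--618, 2013.

\bibitem[BPY01]{BPY} P.~Biane, J.~Pitman, and M.~Yor. Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions. \emph{Bull. Amer. Math. Soc.}, 38:435--465, 2001.

\bibitem[BV96]{BV} K.A.~Borovkov and V.A.~Vatutin. On distribution tails and expectations of maxima in critical branching processes. \emph{J. Appl. Probab.}, 33:614--622, 1996.

\bibitem[Fel71]{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, volume~II. Wiley, 2nd edition, 1971.

\bibitem[FVW06]{FVW} K.~Fleischmann, V.A.~Vatutin, and V.~Wachtel. Critical Galton-Watson processes: The maximum of total progenies within a large window. WIAS Preprint No.~1091, 2006.

\bibitem[Gut09]{Gu} A.~Gut. \emph{Stopped Random Walks}. Springer, 2nd edition, 2009.

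\bibitem[Jag89]{Ja} P.~Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.}, 32:183--212, 1989.

\bibitem[KP76]{KP} J.-P.~Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, 22:131--145, 1976.

\bibitem[Koz76]{Ko} M.V.~Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.}, 21:791--804, 1976.

\bibitem[Lin76]{Li} T.~Lindvall. On the maximum of a branching process. \emph{Scand. J. Statist.}, 3:209--214, 1976.

\bibitem[Mai13]{Ma13} P.~Maillard. The number of absorbed individuals in branching Brownian motion with a barrier. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:428--455, 2013.

\bibitem[Mai16]{Ma16} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields}, 166:1061--1173, 2016.

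\bibitem[Pem99]{Pe} R.~Pemantle. Critical killed branching process tail probabilities. Manuscript, 1999.

\bibitem[Sto65]{St} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36:546--551, 1965.

\end{thebibliography}
}

\end{document}
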